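\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), ref=\roman*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Edges}{Edges}
\DeclareMathOperator{\Faces}{Faces}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\mathrm{sm}}
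\newcommand{\eul}{\chi_{\mathrm{top}}}

\begin{document}
\title[A smoothing criterion for Calabi--Yau toric hypersurfaces]{A smoothing criterion for Calabi--Yau toric hypersurfaces with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Calabi--Yau hypersurface in a Gorenstein toric Fano fourfold has a smoothing modelled on given Minkowski decompositions of the $2$-dimensional faces of its polytope into standard simplices. The singularities need not be isolated. The answer is exactly the regularity condition under which Prince polarised an associated toric log Calabi--Yau space. We compute the Euler number, second Betti number and fundamental group of the smoothing. We also give a smoothable hypersurface whose only standard decomposition is not regular.
\end{abstract}
\maketitle

\section{Introduction}

Let $P\subset N_\RR$ be a $4$-dimensional reflexive polytope and $X_P$ the toric variety of its spanning fan. An anti-canonical hypersurface $X\subset X_P$ which is \emph{nondegenerate}, that is, transverse to every torus orbit, is a Calabi--Yau threefold with Gorenstein toric singularities \cite{B94}. It always has a crepant resolution, but it need not have a smoothing. Batyrev--Kreuzer \cite{BK10} treated the nodal case, using the criterion of Friedman and Tian \cite{F86,T92}. Wuebben has recently extended that criterion to threefolds with nodes and certain del Pezzo cones \cite{W1}, and has given sufficient conditions for other isolated toric singularities \cite{W2}; see also the earlier work of Gross \cite{G97}. However, the singularities of $X$ are isolated only if every edge of $P$ has lattice length one. In general $X$ contains curves of $A_n$ singularities, meeting at points which need not be complete intersections.

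Prince \cite{P} approached the general case through the Gross--Siebert algorithm \cite{GS}. Write $G^\star$ for the face of the polar polytope $P^\circ$ dual to a face $G$ of $P$, and $\ell$ for lattice length. A \emph{standard decomposition} $D$ assigns to each $2$-dimensional face $F$ a Minkowski decomposition $D(F)$ of $\ell(F^\star)F$ into unit segments and standard triangles. By \cite[Theorem~1.1]{P} it determines a toric log Calabi--Yau space $X_0(P,D)$, which is polarised, and hence smoothable, if $(P,D)$ satisfies a combinatorial condition called \emph{regularity}. That theorem does not involve $X$. Prince expected the resulting threefolds to degenerate to toric hypersurfaces, and proposed in \cite[Remark~1.2]{P} that regularity reflects a true obstruction to smoothing them. We prove that regularity is both necessary and sufficient for $X$ itself to have a smoothing modelled on $D$.

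To state this, let $\Sigma\subset X$ be the set of points on $1$-dimensional torus orbits. The orbit of a face $F$ contains $\ell(F^\star)$ such points $p$, and we write $F_p=F$. There is a \emph{toric chart} at $p$, by which we mean an isomorphism, respecting the toric divisors, of $(X,p)$ with the germ of the toric variety $U_F$ of the cone over $F$. A \emph{splitting} of $D$ is a partition of each $D(F)$ into Minkowski decompositions $D_p$ of $F$, one for each $p$ with $F_p=F$. Given a splitting, let $Y_p$ be the toric variety of the Cayley cone, which is spanned by the polytopes $m\times\{e_m\}\subset\RR^2\oplus\RR^{D_p}$ for $m\in D_p$. Let $z_m$ be the character dual to $e_m$. Following Altmann \cite{A95}, $U_F\subset Y_p$ is the complete intersection on which all the $z_m$ are equal.

\begin{dfn}
A \emph{smoothing} of $X$ is a flat proper holomorphic family $\cX\to(\CC,0)$ with central fibre $X$ and smooth fibres $X_t$ for $t\ne0$. It has \emph{type $D$}, for a given splitting, if at each $p\in\Sigma$ the embedding $(X,p)\to Y_p$ defined by some toric chart extends to a map $(\cX,p)\to Y_p$.
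\end{dfn}

\begin{thm}\label{thm:main}
Let $P$ be a $4$-dimensional reflexive polytope, $D$ a standard decomposition, and $X\subset X_P$ any nondegenerate anti-canonical hypersurface. Then $D$ has a splitting. For every splitting, $X$ has a smoothing of type $D$ if and only if $(P,D)$ is regular.
\end{thm}

\begin{rem}
If $X$ has isolated singularities then, by Altmann's description of the versal deformation \cite{A97}, every smoothing has type $D$ for some $D$. In this case $X$ is smoothable if and only if some pair $(P,D)$ is regular.
\end{rem}

In \cite{P} the topology of the Gross--Siebert smoothing is computed on a topological model, subject to a comparison conjecture. We obtain the same Euler and Betti numbers directly for our smoothing. Following \cite{P}, let $\gamma(P,D)$ be the dimension of the space of collections of linear forms, one on the tangent line of each edge of $P$, which extend to a linear form on every summand in $D$. Volumes are normalised so that a standard simplex has volume one.

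\begin{thm}\label{thm:invariants}
If $(P,D)$ is regular, the smoothing can be chosen so that $X_t$ is a projective Calabi--Yau threefold with $b_2(X_t)=\gamma(P,D)-3$ and
\[
\eul(X_t)=\sum_{F\in\Faces(P,2)}\#\{m\in D(F):\dim m=2\}-\sum_{E\in\Edges(P)}\ell(E)^2\Vol(E^\star).
\]
Its fundamental group is $N/N_1$, where $N_1$ is generated by the lattice points on the edges of $P$.
\end{thm}

It is natural to ask whether the words `of type $D$' can be dropped from Theorem~\ref{thm:main} when $D$ is allowed to vary, as they can for isolated singularities. They cannot.

\begin{pro}\label{pro:counter}
There is a $4$-dimensional reflexive polytope $P$ with a unique standard decomposition $D$, such that $(P,D)$ is not regular but every nondegenerate $X\subset X_P$ is smoothable.
\end{pro}

We do not classify such further smoothings; for the local problem see Corti--Filip--Petracci \cite{CFP}. Nor do we prove that $X_t$ is deformation equivalent to the Gross--Siebert smoothing of $X_0(P,D)$.

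Our construction uses no log geometry. We glue Altmann's models at the points of $\Sigma$ to models along the singular curves which are defined by spectral covers. The link between curves of $A_n$ singularities and spectral covers is due to Szendr\H{o}i \cite{Sz} and Diaconescu--Donagi--Pantev \cite{DDP}. Here the covers have poles at $\Sigma$, and the slopes of Prince's polarisation reappear as their residues. Minkowski data were used to smooth toric Fano threefolds with non-isolated singularities by Corti--Hacking--Petracci \cite{CHP}, who deform a partial resolution. Our families have simultaneous resolutions only locally along the singular curves.

References to \cite{P} follow the numbering of its first arXiv version.

\section{Standard decompositions}

Throughout, $v$, $E$ and $F$ denote vertices, edges and $2$-dimensional faces of $P$. Minkowski summands are taken up to translation, and decompositions are multisets.

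\subsection{Splitting a decomposition}

\begin{lem}\label{lem:width}
If $\ell(F^\star)\ge2$, any two parallel edges of $F$ are at lattice distance at most $8$.
\end{lem}
\begin{proof}
Put $\ell=\ell(F^\star)$ and let $\bar P$ be the projection of $P$ along $F$. Choose lattice coordinates in which $F$ maps to $(0,1)$ and the facets containing $F$ give the inequalities $y\le1$ and $y-\ell x\le1$. Then $\bar P$ contains $(1,1)$ and $(-1,1-\ell)$.

We claim that $(0,-\frac13)\in\bar P$. For $\ell\ge3$ this follows by taking the midpoint of these two points. Let $\ell=2$. As the origin is interior, $\bar P$ has a lattice point with $y<x$. The triangle which this spans with $\pm(1,1)$ contains a lattice point $(j+1,j)$, and the two inequalities give $-3\le j\le1$. Joining this point to $(-1,-1)$ if $j\ge-1$, and to $(1,1)$ otherwise, we find $(0,-1/(j+2))$, respectively $(0,1/j)$, in $\bar P$. The claim follows.

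Let $E_\pm$ be edges of $F$ at distance $w$, with primitive outer normals $\pm\nu$. Choose facets $\{u_\pm=1\}$ of $P$ which meet $F$ exactly in $E_\pm$. Since $P$ is reflexive, the linear part of $u_\pm|_F$ is $\pm k_\pm\nu$ with $k_\pm$ a positive integer. Set $u=u_+/k_++u_-/k_-$ and $s=1/k_++1/k_-\le2$. Then $u$ descends to $\bar P$, where $u\le s$ and $u(0,1)=s-w$. Evaluating at $(0,-\frac13)$ gives $w\le4s\le8$.
\end{proof}

\begin{pro}\label{pro:split}
Every standard decomposition has a splitting.
\end{pro}
\begin{proof}
Fix $F$ with $\ell=\ell(F^\star)\ge2$. We use the Farey tessellation of the hyperbolic plane. Its vertices are the \emph{directions} $\pm d$, for primitive $d\in\ZZ^2$, and its dual graph is a tree. A Farey triangle $T$ consists of the edge directions of two standard triangles $T^+$ and $T^-=-T^+$. The hexagon $T^++T^-$ is also the sum of the three unit segments with these directions.

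Let $\Lambda$ be the abelian group generated by symbols $[d]$ with $[-d]=-[d]$. To a lattice polygon $Q$ associate the sum $[Q]\in\Lambda$ of the unit steps around its boundary. This is additive under Minkowski sum and vanishes on segments. If we list the Farey triangles so that each is adjacent to an earlier one, each has a new vertex. Thus the $[T^+]$ form part of a basis of $\Lambda$. If $T^\pm$ occurs $x_T^\pm$ times in $D(F)$, then $\sum(x_T^+-x_T^-)[T^+]=\ell[F]$, so $\ell$ divides $x_T^+-x_T^-$. We share the $|x_T^+-x_T^-|$ unpaired triangles equally among the $\ell$ points.

There remain segments and hexagons $T^++T^-$. Their sum is $\ell Z$, where $Z=\sum c_d[0,d]$ is a lattice zonotope and a Minkowski summand of $F$. It suffices to colour the hexagons with $\ell$ colours so that, among those containing any given direction $d$, the numbers of each colour differ by at most one. Indeed each of these numbers is then at most $c_d$, and the segments make up the difference.

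Let $S=\{\pm d:c_d>0\}$. The six vertices of a Farey triangle and its three neighbours cannot all lie in $S$. For in a suitable basis these are
\[
(1,0),\ (0,1),\ (1,1),\ (1,-1),\ (2,1),\ (1,2),
\]
and $F$ would have two edges parallel to $(1,-1)$ at distance at least $10$, contrary to Lemma~\ref{lem:width}.

We construct the colouring for any $S$ with this property, by induction on $|S|$. Let $\Pi$ be a maximal edge-connected set of Farey triangles with vertices in $S$. It is a path in the dual tree, and its triangles through any given vertex are consecutive. So we may colour the hexagons belonging to $\Pi$ cyclically along the path. The outer vertices of the triangles adjacent to $\Pi$ are not in $S$. They cut the boundary circle into arcs, each containing one vertex of $\Pi$, and every other triangle with vertices in $S$ has all its vertices in one arc. Colour the hexagons of each arc by induction. Finally, permute the colours in each arc so that the counts at the vertex it shares with $\Pi$ still differ by at most one.
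\end{proof}

From now on we fix a splitting.

\subsection{Slope functions}

Orient the edges and $2$-dimensional faces of $P$, with incidence numbers $[F:E]$, and orient the dual faces correspondingly. For $m\in D_p$ and $E\subset F_p$, write $E\in m$ if $m$ has an edge with the same outer normal as $E$; a segment has two edges. The set $D_{p,E}=\{m\in D_p:E\in m\}$ has $\ell(E)$ elements. Define cellular chains on $\partial P$ by
\[
\partial m=\sum_{E\in m}[F_p:E]\,E,\qquad \rho(m)=\sum_{E\in m}[F_p:E]\,\frac{\partial E}{\ell(E)}.
\]
The edge vectors of $m$ sum to zero, so $\rho(m)$ lies in the space $R$ of rational linear relations among the vertices of $P$.

A \emph{slope function} is a function $V\colon\coprod_pD_p\to\QQ$. It is \emph{consistent} if $\sum V(m)\,\partial m=0$. We put $\rho(V)=\sum V(m)\rho(m)$. A consistent $V$ determines, up to a constant, a function on the boundary of each polygon $\ell(E)E^\star$ which is convex on each side. Its slopes on the unit segments of the side $\ell(E)F^\star$ are the numbers $V(m)$ with $m\in D(F)$ and $E\in m$. The lower convex hull of its graph defines a subdivision of $\ell(E)E^\star$. By \cite[Propositions~2.8 and~2.9]{P}, the pair $(P,D)$ is regular if and only if there is a consistent $V$, injective on each $D(F)$, for which this subdivision is a triangulation whenever $\ell(E)E^\star$ has no interior lattice point.

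Call $E$ a \emph{conic edge} if $\ell(E)=2$ and $E^\star$ is a standard triangle. Then $E$ lies in three faces $F_1,F_2,F_3$, each carrying one point $p_i\in\Sigma$. Each labelling $D_{p_i,E}=\{m_i,m_i'\}$ gives a \emph{conic form}
\[
\kappa(V)=\sum_{i=1}^3[F_i:E]\big(V(m_i)-V(m_i')\big).
\]

\begin{lem}\label{lem:regular}
The pair $(P,D)$ is regular if and only if there is a consistent $V$ such that
\begin{enumerate}
\item $V(m)-V(m')\ne0$ for distinct elements $m,m'$ of any $D_p$;
\item $\kappa(V)\ne0$ for every conic form $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
A lattice polygon without interior lattice points has width one or is twice a standard triangle. So if $\ell(E)E^\star$ is such a polygon, then $\ell(E)=1$ or $E$ is conic.

Suppose $E$ is conic and $V$ is consistent and satisfies (i). The only possible non-triangular cells are the unit parallelograms at the three corners. One of these is a cell exactly when its lifted vertices are coplanar, which says that three particular slopes, one from each side, sum to zero. Since $\kappa(V)=2\sum[F_i:E]V(m_i)$, these conditions are the vanishing of three of the four conic forms of $E$, up to sign. The fourth is nonzero by strict convexity. Thus the subdivision is a triangulation exactly when (ii) holds at $E$. This proves necessity.

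Conversely, let $V$ satisfy (i) and (ii). Choose a generic rational function $\vartheta$ on the lattice points of the edges of $P^\circ$, strictly convex on each edge. Match the unit segments of $F^\star$ with the points $p$ such that $F_p=F$. For $m\in D_p$ let $V_0(m)$ be the slope of $\vartheta$ on the segment matched with $p$. Then $V_0$ is consistent and is killed by the conic forms. For small rational $\epsilon>0$, the function $V_0+\epsilon V$ is injective on each $D(F)$ and satisfies (ii). If $\ell(E)=1$, it induces the same triangulation of $E^\star$ as $\vartheta$.
\end{proof}

A rational function $\varphi$ on the vertices of $P$ has \emph{slopes} $\varphi_E=\langle\varphi,\partial E\rangle/\ell(E)$. We call $\varphi$ \emph{integral} if its values and slopes are integers, and \emph{compatible} if $\langle\varphi,\rho(m)\rangle=0$ for all $m$. The latter means that each $m$ carries an affine function with slope $\varphi_E$ along each $E\in m$. The dual space $R^\vee$ is the space of all $\varphi$ modulo linear functions.

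\begin{lem}\label{lem:linear}
\begin{enumerate}
\item The kernel of $\rho$ is spanned by the consistent slope functions and the indicator functions of the sets $D_p$.
\item The compatible functions span a subspace of $R^\vee$ of dimension $\gamma(P,D)-3$.
\end{enumerate}
\end{lem}
\begin{proof}
Divide the coefficient of each $E$ in $\sum V(m)\,\partial m$ by $\ell(E)$. The resulting $1$-chain has boundary $\rho(V)$, and for the indicator function of $D_p$ it equals $\partial F_p$. So (i) follows from $H_1(\partial P,\QQ)=0$.

By definition $\gamma(P,D)$ is the dimension of the space of tuples $(s_E)$ with $\sum_{E\in m}[F_p:E]s_E=0$ for all $m$. Summing over $D_p$ shows that $(\ell(E)s_E)$ is a cocycle, hence a coboundary. Thus the compatible functions form a space of dimension $\gamma(P,D)+1$, which contains the $4$-dimensional space of linear functions.
\end{proof}

\section{Smoothing the hypersurface}

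We recall some standard facts \cite{B94,CLS}. Put $H=-K_{X_P}|_X$. The threefold $X$ is Gorenstein and has a nowhere vanishing section $\Omega$ of $\omega_X$, and
\[
H^1(\cO_X)=H^2(\cO_X)=H^1(\cO_X(H))=0.
\]
The toric divisor of a vertex $v$ cuts out a reduced, connected, Cohen--Macaulay surface $B_v\subset X$. The toric surface of an edge $E$ cuts out a smooth connected curve $C_E$. Its genus is the number of interior lattice points of $E^\star$, and the size of $\Sigma_E=\Sigma\cap C_E$ is the number of boundary lattice points. By Pick's formula, $\deg K_{C_E}(\Sigma_E)=\Vol(E^\star)$. We put $C_E^\circ=C_E\setminus\Sigma$ and $X^*=X\setminus\Sigma$.

\subsection{Local models}

Fix $p\in\Sigma$ and put $F=F_p$ and $r=|D_p|$. For $\mu$ in the dual of $\ZZ^2$, let
\[
\chi_\mu=\chi^\mu\prod_{m\in D_p}z_m^{-\min_m\mu}.
\]
These monomials form a basis of $\CC[Y_p]$ over $\CC[z_m:m\in D_p]$. So $(z_m)\colon Y_p\to\CC^r$ is flat, and $U_F$ is the preimage of the diagonal. We write $z$ for the common restriction of the $z_m$ to $U_F$. Given functions $h_m$ of $t$ and of a point of $Y_p$ near $p$, holomorphic or formal in $t$, we obtain a flat deformation
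\[
\cY(h)=\{z_m-th_m=z_{m'}-th_{m'}\ \text{ for all }m,m'\in D_p\}.
\]
Conversely, suppose that $(X,p)\to Y_p$ extends to a deformation $(\cX,p)$. Then $\cX$ embeds in $Y_p\times\CC$ near $p$ and lies in some $\cY(h)$, with which it coincides by flatness.

We use two kinds of open subset of $Y_p$. A vertex of $F$ is a sum $v=\sum v_m$ of vertices of the summands. It gives a chart $Y_v\cong\CC^r\times(\CC^\times)^2$, with coordinates $z_m$ and $\chi_v^\mu=\chi^\mu\prod z_m^{-\mu(v_m)}$. An edge $E$, oriented from $v$ to $v'$, gives a chart
\[
Y_E=\Big\{xy=\prod_{m\in D_{p,E}}z_m\Big\}\subset\CC^2_{x,y}\times\CC^r\times\CC^\times_w.
\]
Here $x=\chi_v^\mu$ and $y=\chi_{v'}^{-\mu}$, where $\mu$ has slope one along $E$, and $w=\chi_\nu$, where $\nu$ is the primitive inner normal of $E$. The charts $Y_E$ cover $U_F\setminus p$. The function $w$ is a coordinate on $C_E$ at $p$ and vanishes on the other curves $C_{E'}$. Hence functions on these curves with a common value at $p$ have a common extension to $Y_p$.

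An ordering of $D_{p,E}$ determines a small toric resolution $\widetilde Y_E\to Y_E$, on which the map $(z_m)$ is a submersion; the $i$th summand corresponds to the $i$th unit segment of $E$. This induces a simultaneous resolution of $\cY(h)$ along $C_E^\circ$.

We always \emph{normalise} toric charts, by composing with an element of the torus, so that
\[
\Omega=e\,dz\wedge d\log\chi^{\mu_1}\wedge d\log\chi^{\mu_2},\qquad e(p)=1,
\]
where $(\mu_1,\mu_2)$ is a positively oriented basis.

Next fix an edge $E$ from $v$ to $v'$, and put $n=\ell(E)$. Along $C_E^\circ$ we use coordinates in which $X$ is $\{xy=z^n\}\times C_E^\circ$ and $x$ vanishes on $B_{v'}$. Such coordinates exist on a neighbourhood of all of $C_E^\circ$: combine the toric projection to $\{xy=z^n\}$ with a holomorphic retraction onto the Stein curve $C_E^\circ$. Any such coordinates determine a nowhere vanishing $1$-form $\eta$ on the curve, by the condition that
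\[
\Omega=dz\wedge d\log x\wedge\eta\quad\text{along }C_E^\circ.
\]
In the coordinates of a normalised chart at $p$ this form is $\eta_p=[F_p:E]\,e\,dw/w$.

\begin{lem}\label{lem:KS}
Let $\pi\colon\widetilde W\to W$ be the crepant resolution of a neighbourhood of an open set $A\subset C_E^\circ$. Vector fields on $W$ lift to $\widetilde W$. There is an isomorphism of $R^1\pi_*\Theta_{\widetilde W}$ with the quotient of $K_A^{\oplus n}$ by the diagonal, independent of coordinates, under which the simultaneous resolution of $xy=\prod_{i=1}^n(z+t\lambda_i)$ has Kodaira--Spencer class $(\lambda_i|_A\,\eta)_i$.
\end{lem}
\begin{proof}
Contract with $\Omega$, restrict to the $n-1$ exceptional ruled surfaces, and integrate over their fibres. This gives a map $R^1\pi_*\Theta_{\widetilde W}\to K_A^{\oplus(n-1)}$ which uses no coordinates. In a product chart the assertions reduce to classical facts about the minimal resolution of the $A_{n-1}$ singularity. Vector fields lift to it, and $H^1(\Theta)$ is identified with $\CC^{n-1}$ by the periods of $dz\wedge d\log x$. For constant $\lambda_i$ these periods are $t(\lambda_i-\lambda_{i+1})$, up to a universal factor. In general the class is linear over $\cO_W$ in the $\lambda_i$, so it depends only on their restrictions to $A$.
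\end{proof}

\subsection{Extending divisors}

For integral $\varphi$, the sheaf $L_\varphi=\cO_X(\sum\varphi(v)B_v)$ is invertible on $X^*$. Let $W_p$ be a small Stein neighbourhood of $p$, and put $W_p^*=W_p\setminus p$. As $X$ is Cohen--Macaulay we have $H^1(W_p^*,\cO)=0$, so an extension of a line bundle to an infinitesimal deformation of $W_p^*$ is unique. There is also an exact sequence
\begin{equation}\label{eq:residue}
0\to H^2(X^*,\cO)\to\bigoplus_pH^2(W_p^*,\cO)\to H^3(X,\cO)\cong\CC.
\end{equation}
The space $X^*$ is an orbifold. Define $\Res_p$ on $H^2(W_p^*,\cO)$ by multiplying a Dolbeault representative by $(2\pi i)^{-3}\Omega$ and integrating over the link of $p$. By Stokes' theorem $\sum\Res_p$ kills $H^2(X^*,\cO)$. The next proof shows that $\Res_p\ne0$, so we may identify the last map in \eqref{eq:residue} with $\sum\Res_p$.

\begin{lem}\label{lem:residue}
Let $\varphi$ be integral and put $c_m=\langle\varphi,\rho(m)\rangle$. Suppose that on $\cY(h)$, away from $z=0$,
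\[
\prod_{m\in D_p}z_m^{c_m}\equiv1+t^kg/z\pmod{t^{k+1}},\qquad g\in\cO(W_p).
\]
Then $L_\varphi|_{W_p^*}$ extends to $\cY(h)$ modulo $t^k$. The obstruction to extending it modulo $t^{k+1}$ vanishes if $g=0$, and in general has residue $g(p)$, up to a universal sign. In particular, if all $c_m$ vanish then $L_\varphi|_{W_p^*}$ extends to every order.
\end{lem}
\begin{proof}
Number the edges $E_i$ of $F_p$ cyclically in the positive sense, and let $v_i=E_i\cap E_{i+1}$. Extend $\varphi|_{E_i}$ to an integral affine function with linear part $\mu_i$. Then $L_\varphi$ is trivial on each $W_p\cap Y_{E_i}$. The transition functions between consecutive charts are the restrictions of the units $\chi_{v_i}^{\mu_{i+1}-\mu_i}$ on $Y_{v_i}$, and all other intersections of charts equal $\{z\ne0\}$. Summation by parts gives
\[
\prod_i\chi_{v_i}^{\mu_{i+1}-\mu_i}=\prod_mz_m^{\sum_i\mu_i(v_{i,m}-v_{i-1,m})}=\prod_mz_m^{c_m}.
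\]
Hence these units define a line bundle modulo $t^k$. The next obstruction is a \v{C}ech $2$-cocycle whose sum over a triangulation of the cycle of charts is $\pm g/z$, and it is zero if $g=0$.

The moment map sends the link of $p$ onto a polygon whose vertices correspond to the $E_i$, and the charts are the preimages of the open stars of these vertices. Two applications of Stokes' theorem on the barycentric subdivision reduce the residue to the integral of $\pm(2\pi i)^{-3}g\Omega/z$ over the fibre above the barycentre. This fibre is an orbit of the compact torus, so the integral is $\pm g(p)e(p)=\pm g(p)$.
\end{proof}

We will also need to extend $L_\varphi$ topologically to the smooth fibres.

\begin{cons}\label{cons:extend}
Let $\cX$ be a smoothing of type $D$, and let $\varphi$ be integral and compatible. On the summands $m\in D_p$ choose integral affine functions $\varphi_m$ with slopes $\varphi_E$, such that $\sum\varphi_m(v_m)=\varphi(v)$. Their values at the vertices define a toric Weil divisor on $Y_p$ which is Cartier on each $Y_E$. Being a smooth complete intersection, $X_t$ lies in the smooth locus of $Y_p$. We thus obtain a line bundle extending $L_\varphi$ on a punctured closed ball around $p$ in $\cX$. Together with $L_\varphi|_{X^*}$, these bundles define a topological line bundle on a closed subset of $\cX\setminus\Sigma$. It extends to a neighbourhood of that subset, and this neighbourhood contains $X_t$ for small $t\ne0$.
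\end{cons}

The Atiyah sequences of the bundles $L_\varphi$ combine to an extension of $\Theta$ by $R\otimes\cO$ on $X^*$. Since $H^1(W_p^*,\cO)=0$, its direct image is an exact sequence
\[
0\to R\otimes\cO_X\to\cA\to\Theta_X\to0.
\]

\begin{lem}\label{lem:inject}
The connecting map $H^2(X,\Theta_X)\to R\otimes H^3(X,\cO_X)=R_\CC$ is injective.
\end{lem}
\begin{proof}
The partial derivatives of the equation of $X$ in Cox coordinates give a map $\bigoplus_v\cO_X(B_v)\to\cO_X(H)$, which is surjective by nondegeneracy. On the smooth locus the Euler sequence identifies its kernel with $\cA$. Both sheaves are reflexive, so they agree on $X$. As $H^1(\cO_X(H))=0$, the group $H^2(\cA)$ embeds in $\bigoplus H^2(\cO_X(B_v))$. The sheaf $\cO_X(-B_v)$ is maximal Cohen--Macaulay, so $H^2(\cO_X(B_v))$ is dual to $H^1(\cO_X(-B_v))$. This vanishes because $B_v$ is reduced and connected and $H^1(\cO_X)=0$. Thus $H^2(\cA)=0$.
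\end{proof}

\subsection{Constructing a smoothing}\label{sec:construct}

In this subsection $(P,D)$ is regular and $V$ is as in Lemma~\ref{lem:regular}. Let $\bar V_{p,E}$ be the mean of $V$ on $D_{p,E}$.

\begin{lem}\label{lem:spectral}
Let $n=\ell(E)\ge2$ and write $K=K_{C_E}$. Then $H^1(K^q((q-1)\Sigma_E))=0$ for $q\ge2$. There are sections $\alpha_q\in H^0(K(\Sigma_E)^q)$ such that the curve
\[
Z_E=\{\zeta^n+\alpha_2\zeta^{n-2}+\dots+\alpha_n=0\}
\]
in the total space of $K(\Sigma_E)$ is smooth and connected, and such that near each $p\in\Sigma_E$ its equation factors as
\[
\prod_{m\in D_{p,E}}(\zeta+\beta_m),\qquad\Res_p\beta_m=[F_p:E]\big(V(m)-\bar V_{p,E}\big).
\]
\end{lem}
\begin{proof}
Let $g$ be the genus of $C_E$. The bundle $K^q((q-1)\Sigma_E)$ has degree $2g-2+(q-1)\Vol(E^\star)$, which gives the vanishing. We may therefore prescribe the values of the $\alpha_q$ on $\Sigma_E$. The required residues at $p$ are distinct, so $Z_E$ is unramified over $\Sigma_E$ and its equation factors as claimed. It is connected because the direct image of $\cO_{Z_E}$ is $\bigoplus_{q=0}^{n-1}K(\Sigma_E)^{-q}$.

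We may still add to $\alpha_n$ any section of $K^n((n-1)\Sigma_E)$. Unless $E$ is conic we have $(n-1)\Vol(E^\star)\ge2$, so this bundle has degree at least $2g$ and no base points. A general $Z_E$ is then smooth by Bertini's theorem. If $E$ is conic then $K(\Sigma_E)\cong\cO_{\PP^1}(1)$, and $Z_E$ is singular only if $-\alpha_2=\beta^2$ for a section $\beta$ of $K(\Sigma_E)$. The residue theorem for $\beta$ would then say that a conic form vanishes at $V$.
\end{proof}

Choose a Stein open cover of $X$ as follows. Take small disjoint neighbourhoods $W_p$, each meeting the curves $C_E$ through $p$ in discs over which the $\beta_m$ are defined and pointwise distinct. Equip $W_p$ with the normalised chart given by a toric projection to $U_{F_p}$. For $\ell(E)\ge2$, take a neighbourhood $W_E\subset X^*$ of $C_E^\circ$ with product coordinates, containing no other singular points. Finally, cover the complement of $\Sigma$ and these curves by Stein open sets, on which we use the trivial deformation.

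On $W_E$ we use the model
\begin{equation}\label{eq:curve}
xy=z^n+\sum_{q=2}^nt^qa_qz^{n-q},\qquad a_q\in\cO(C_E^\circ)[[t]].
\end{equation}
Let $\eta_E$ be the $1$-form of the coordinates on $W_E$, and put $a_q^0=\alpha_q/\eta_E^q$. If $a\equiv a^0$ modulo $t$, then over the punctured disc at $p$ the right hand side of \eqref{eq:curve} factors as $\prod(z+t\lambda_m)$, with $\lambda_m\eta_E\equiv\beta_m$. On $W_p$ we use a model $\cY(h)$. Choose holomorphic functions $h_m^0$ such that
\begin{equation}\label{eq:initial}
h_m^0(p)=V(m),\qquad h_m^0|_{C_E}=\beta_m/\eta_p+\bar V_{p,E}\quad\text{if }E\in m\text{ and }\ell(E)\ge2.
\end{equation}
These conditions agree at $p$ by Lemma~\ref{lem:spectral}.

\begin{pro}\label{pro:formal}
There are formal series $h\equiv h^0$ and $a\equiv a^0$ modulo $t$ for which the local models glue to a formal deformation of $X$.
\end{pro}
\begin{proof}
Order each $D_{p,E}$, so that both models on $W_p\cap W_E$ have simultaneous resolutions. We construct inductively a gluing $\cX_k$ of the models modulo $t^{k+1}$, in which the gluing maps on the sets $W_p\cap W_E$ lift to these resolutions. In passing from $k$ to $k+1$ we will change $h$ and $a$ by multiples of $t^k$ if $k\ge1$, and not at all if $k=0$.

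\emph{Step 1: double overlaps.} The overlaps other than $W_p\cap W_E$ are smooth and Stein, so their gluing maps extend to the next order. On $W_p\cap W_E$ we try to extend the isomorphism of resolutions; an extension descends to the models because $R^1\pi_*\cO=0$. By Lemma~\ref{lem:KS}, the obstruction is a tuple of $1$-forms on the punctured disc, indexed by $D_{p,E}$ and taken modulo the diagonal. For $k=0$ it vanishes by \eqref{eq:initial}.

Let $k\ge1$, and replace $(h,a)$ by $(h+t^k\delta h,a+t^k\delta a)$. This does not change the models or their resolutions modulo $t^{k+1}$, and does not change \eqref{eq:curve} modulo $t^{k+2}$. It changes the obstruction by
\[
\big(\delta h_m|_{C_E}\,\eta_p-\delta\beta_m\big)_m,
\]
where $\delta\beta_m$ is the first order variation of $\beta_m$ caused by $\delta\alpha_q=\delta a_q\,\eta_E^q$. The $\beta_m$ are pointwise distinct sections of $K(\Sigma_E)$ on the whole disc. Hence $(\delta\alpha_q)\mapsto(\delta\beta_m)$ identifies $\bigoplus_{q=2}^nK^q((q-1)\Sigma_E)$, over the disc, with the sheaf of tuples of holomorphic $1$-forms with sum zero. By Lemma~\ref{lem:spectral} this sum of line bundles has no first cohomology for the cover of $C_E$ by $C_E^\circ$ and the discs. Every holomorphic $1$-form on the disc equals $\delta h_m|_{C_E}\,\eta_p$ for some $\delta h_m$ vanishing at $p$, and these restrictions can be chosen independently for different $E$. So we can remove all the obstructions by a change with $\delta h_m(p)=0$. By first adding constants, we can equally remove them by a change with
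\begin{equation}\label{eq:free}
\delta h_m(p)=V'(m),\quad\text{for any prescribed complex numbers }V'(m).
\end{equation}

\emph{Step 2: triple overlaps.} The failure of the cocycle condition is now a class $o\in H^2(X,\Theta_X)\subset R_\CC$, independent of the chosen extensions of the gluing maps. If $o=0$ we can correct these maps by vector fields. These lift to the resolutions, so we obtain $\cX_{k+1}$.

We claim that $o$ lies in the complex span of the $\rho(m)$. Let $\varphi$ be integral and compatible. By Lemma~\ref{lem:residue}, $L_\varphi$ extends to every order on each $W_p^*$. By the uniqueness of these extensions and the injectivity in \eqref{eq:residue}, it extends to $\cX_k\setminus\Sigma$. This extension lifts to the next order on each $W_p^*$ and on the other open sets of the cover. Since double overlaps are Stein and miss $\Sigma$, the gluing maps lift to these line bundles. The failure of the cocycle condition for the pairs is a lift of $o$ to the second cohomology of the Atiyah extension of $L_\varphi$; compare \cite[\S3.3.3]{Se}. Thus $\langle\varphi,o\rangle=0$, which proves the claim.

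\emph{Step 3: removing $o$.} Consider a further change $(\delta h,\delta a)$ after which the gluing maps still extend. Modulo $t^{k+2}$ only the models on the sets $W_p$ change, and the old and new models are locally isomorphic on $W_p^*$. Their difference is the class $\theta_p\in H^1(W_p^*,\Theta)$ of the first order deformation $\cY(\delta h)$. Comparing cocycles, $o$ changes by the image of $\sum\theta_p$ under the Mayer--Vietoris map to $H^2(X,\Theta_X)$.

For any integral $\varphi$, the image of $\theta_p$ in $H^2(W_p^*,\cO)$ under the Atiyah class of $L_\varphi$ is the obstruction to extending $L_\varphi$ to first order on $\cY(\delta h)$. As $\sum_{m\in D_p}c_m=0$, we have
\[
\prod z_m^{c_m}\equiv1+t\sum c_m\,\delta h_m/z\pmod{t^2}
\]
there. By Lemma~\ref{lem:residue}, $o$ therefore changes by $\pm\rho(V')$, where $V'(m)=\delta h_m(p)$. For $k\ge1$, Step~2 and \eqref{eq:free} allow us to make $o$ vanish. For $k=0$, the same comparison with the trivial deformation gives $o=\pm\rho(V)$, which is zero because $V$ is consistent.
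\end{proof}

\begin{pro}\label{pro:sufficient}
There is a projective smoothing $\cX$ of type $D$ with the following properties.
\begin{enumerate}
\item Near $p\in\Sigma$ it is $\cY(h)$, with the values $h_m(p)$ pairwise distinct.
\item If $n=\ell(E)\ge2$, then near each point of $C_E^\circ$ it has the form \eqref{eq:curve}, with $a$ holomorphic and $a\equiv a^0$ modulo $t$. The transition maps between these charts are the identity modulo $t^{n+1}$.
\end{enumerate}
\end{pro}
\begin{proof}
Since $H^2(\cO_X)=0$, the ample bundle $\cO_X(H)$ extends to the formal deformation. By GAGA and Grothendieck's existence theorem, the deformation comes from a flat projective scheme over $\CC[[t]]$. Its completion at $p$ maps to $Y_p$, extending the algebraic toric chart, and each $z_m-z_{m'}$ pulls back to $t$ times a unit. By Artin approximation over $\CC[[t]]$ \cite{Ar69}, there is a map with these properties on an \'etale neighbourhood of $p$.

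All these data are defined over a finitely generated $\CC[t]$-subalgebra of $\CC[[t]]$. By \cite{Ar68} this subalgebra has a $\CC[t]$-homomorphism to $\CC\{t\}$ which agrees with the inclusion modulo $t^k$, where $k$ exceeds every $\ell(E)$. Base change gives a holomorphic family $\cX$ which satisfies (i) and agrees with the formal deformation modulo $t^k$. The Morse lemma with parameters and Weierstrass preparation then give (ii).

It remains to show that $X_t$ is smooth. In \eqref{eq:curve}, a singular point of $X_t$ has $x=y=0$ and gives a singular point of the curve $\zeta^n+\sum a_q\zeta^{n-q}=0$, where $z=t\zeta$. This curve is a small deformation of part of $Z_E$, so it is smooth.

Now take a point of $X_t$ near $p$, and choose $m$ with $|z_m|$ minimal there. By (i) we have $|z_{m'}|\ge c|t|$ for all $m'\ne m$, with a fixed $c>0$. The point thus lies in the chart of $Y_p$ given by the cone over $m$, which is smooth. Let $\xi_{m'}$ be the vector field of the one-parameter subgroup $e_{m'}$. Differentiate the $r-1$ equations $z_{m'}-z_m=t(h_{m'}-h_m)$ along the $r-1$ fields $\xi_{m'}$. As these fields vanish at $p$, the resulting matrix is $\operatorname{diag}(z_{m'})+tA$, with $A$ tending to zero at $p$. It is invertible in a small fixed neighbourhood of $p$, so $X_t$ is smooth there.
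\end{proof}

\subsection{Regularity as an obstruction}

Now let $\cX$ be any smoothing of type $D$. It may be trivial to high order, and to different orders at different points. We first improve the maps to $Y_p$.

\begin{lem}\label{lem:normal}
Suppose that $m,m'\in D_p$ are not translates. Without changing the toric chart, the extension $(\cX,p)\to Y_p$ can be chosen so that $z_m-z_{m'}=t^kg$ on $\cX$, with $k\ge1$ and $g(p)\ne0$.
\end{lem}
\begin{proof}
There is at most one $E$ with $E\in m$ and $E\in m'$. Put $A=C_E$ if there is one, and $A=\{p\}$ otherwise.

We claim that every function on $(X,p)$ vanishing on $A$ is the restriction of $\theta(z_m-z_{m'})$ for a vector field $\theta$ on $(Y_p,p)$. The ideal of $A$ is generated by $z$ and by monomials $\chi_\mu$ such that $\mu$ has a unique minimum on one of the two summands, say at the vertex $v_m$ of $m$. For $z$ take $\theta=\xi_m$. For $\chi_\mu$ take $\theta=\chi_\mu z_m^{-1}\xi$, where $\xi$ is the vector field of the one-parameter subgroup $(v_m,e_m)$. The only pole of $\chi_\mu z_m^{-1}$ is a simple one along the divisor of this ray, where $\xi$ vanishes. So $\theta$ is regular, with $\theta z_m=\chi_\mu$ and $\theta z_{m'}=0$. This proves the claim.

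Write $z_m-z_{m'}=t^kg$ on $\cX$, with $k\ge1$. If $g$ vanishes on $A$, composing with a flow $\exp(-t^k\theta)$ increases $k$. Suppose this continues for ever. In the $t$-adic limit, the completion of $\cX$ at $p$ is a complete intersection in $Y'\times\CC$, where $Y'=\{z_m=z_{m'}\}$, with equations $z_{m''}-z_m=th_{m''}$ for $m''\ne m,m'$. Now $Y'$ is the Cayley variety of the decomposition in which $m$ and $m'$ are merged. It is singular along the orbit closure of the cone over $m+m'$. This is an affine space with coordinates $z_{m''}$, on which $z_m=0$, so the equations have a solution in it over $\CC[[t]]$. The fibres of $\cX$ are singular along this formal section, a contradiction.

We may therefore assume that $g|_A\not\equiv0$, which finishes the proof if $A=\{p\}$. Let $A=C_E$. The edges of $m$ and $m'$ corresponding to $E$ span a non-simplicial face of the Cayley cone, so $Y_p$ is singular along its orbit closure $O$. This is an affine space with coordinates $w$ and $z_{m''}$, on which $z_m=z_{m'}=0$. The equations $z_{m''}=th_{m''}$ cut out a smooth surface in $O\times\CC$ with coordinates $(w,t)$ and central fibre $C_E$. The remaining equation of $\cX$ is $t^kG=0$, where $G$ is a lift of $g$. If $g(p)=0$, then $G=0$ defines a curve on this surface which is not contained in $\{t=0\}$. So $X_t$ meets the singular locus of $Y_p$ and is singular. Hence $g(p)\ne0$.
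\end{proof}

\begin{pro}\label{pro:necessary}
If $X$ has a smoothing of type $D$, then $(P,D)$ is regular.
\end{pro}
\begin{proof}
Suppose not. Then one of the finitely many linear forms in Lemma~\ref{lem:regular} vanishes on all consistent slope functions. It also vanishes on the indicator functions of the sets $D_p$. By Lemma~\ref{lem:linear}, after multiplication by a positive integer $c$, it equals $V\mapsto\langle\varphi,\rho(V)\rangle$ for an integral $\varphi$. Put $c_m=\langle\varphi,\rho(m)\rangle$. Two summands in $D_p$ with different values $c_m$ are not translates, so Lemma~\ref{lem:normal} applies to them.

\emph{Case 1: the form is $V(m)-V(m')$, with $m,m'\in D_p$.} Then $c_m=-c_{m'}=c$ and all other exponents vanish. Arrange that $z_m-z_{m'}=t^kg$ with $g(p)\ne0$, so that
\[
(z_m/z_{m'})^c\equiv1+ct^kg/z\pmod{t^{k+1}}.
\]
By Lemma~\ref{lem:residue} and \eqref{eq:residue}, $L_\varphi$ extends over $X^*$ modulo $t^k$. The next obstruction lies in $H^2(X^*,\cO)$. It has residue $\pm cg(p)\ne0$ at $p$ and residue zero elsewhere, contradicting \eqref{eq:residue}.

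\emph{Case 2: the form is a conic form of an edge $E$.} Then $c_{m_i}=-c_{m_i'}=c[F_i:E]$ and all other exponents vanish. Arrange that $z_{m_i}-z_{m_i'}=t^{k_i}g_i$ with $g_i(p_i)\ne0$. Write $C=C_E\cong\PP^1$.

Locally along $C^\circ$ the family is $xy=z^2-a(u,t)$, where $u$ is a coordinate on $C$. Write $a=t^ja_0(u)+O(t^{j+1})$ with $a_0\not\equiv0$. Up to sign, $a$ is the critical value of the equation on the fibres of $(u,t)$. A different choice of $u$ moves the critical point by $O(t^j)$, and so changes the critical value only by $O(t^{2j})$. Multiplying the equation by a unit $f$ multiplies $a_0$ by $f|_C$ and $\eta^2$ by its inverse. Thus $j$ and the quadratic differential $a_0\eta^2$ are globally defined on $C^\circ$. Near $p_i$ the equation is $xy=z(z+t^{k_i}g_i)$. It follows that all the $k_i$ equal $k=j/2$, and that $4a_0\eta^2=(g_i\eta_{p_i})^2$ near $p_i$.

The argument of Case~1 now gives $\sum_i[F_i:E]g_i(p_i)=0$. So there is a section $\beta$ of $K_C(\Sigma_E)\cong\cO(1)$ with residues $[F_i:E]g_i(p_i)$. Since $H^0(K_C^2(\Sigma_E))=0$, we have $4a_0\eta^2=\beta^2$, and $\beta=g_i\eta_{p_i}$ near $p_i$. The form $\beta$ has one zero $u_0$, which is simple and lies in $C^\circ$. By the Morse lemma with parameters, near $u_0$ the family is
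\begin{equation}\label{eq:node}
xy=z^2-t^{2k}\big(u^2+\epsilon(t)\big),\qquad\epsilon(0)=0,
\end{equation}
and $\epsilon\not\equiv0$ because $X_t$ is smooth. We show that the vanishing $3$-sphere of \eqref{eq:node} is null-homologous, and then conclude by the usual period argument for a node; compare \cite{T92,W1}.

Along $C^\circ\setminus u_0$ the family is locally $xy=(z+t^kb)(z-t^kb)$ with $b$ a unit. It has two small resolutions. By Lemma~\ref{lem:KS}, they are distinguished by their Kodaira--Spencer classes at order $k$, which are $\pm\beta$. Those with class $+\beta$ glue to a modification
\[
\widetilde\cX\to\cX\setminus(\Sigma\cup\{u_0\}).
\]
Near $p_i$ it is induced by the resolution $\widetilde Y_E$ in which $m_i$ precedes $m_i'$. Its central fibre $\widetilde X$ is the blow-up along $C$.

Let $v$ be the initial vertex of $E$, and extend $\varphi$ to the midpoint of $E$ by the value $\varphi(v)+\varphi_E-c$. This defines a line bundle on $\widetilde X$ of degree $\pm2c\ne0$ on the exceptional curves. Assign to $m_i$ and $m_i'$ the slopes $\varphi_E-c$ and $\varphi_E+c$ along $E$, and use the slopes of $\varphi$ in all other cases. By the values of the $c_m$, these slopes define an affine function on every summand. Construction~\ref{cons:extend} therefore applies on $\widetilde\cX$, with $\widetilde Y_E$ in place of $Y_E$.

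Fix a small $\delta>0$, and let $M_t\subset X_t$ be the region $|u|\le\delta$, $\|(x,y,z)\|\le\delta$ in \eqref{eq:node}. For small $t$ the construction gives a class
\[
\sigma\in H^2(X_t\setminus\operatorname{int}M_t,\QQ).
\]
The map $u$ makes $M_t$ a Lefschetz fibration over a disc, with fibre homotopy equivalent to $S^2$ and with two critical points. Hence $H_3(M_t,\QQ)\cong\QQ$. The vanishing $2$-sphere over a boundary point of the disc bounds a thimble in $M_t$. In $\widetilde\cX$ it is isotopic to an exceptional curve, so $\sigma$ is nonzero on it. Thus $\sigma$ has nonzero image in the middle term of the exact sequence
\[
H^2(X_t\setminus\operatorname{int}M_t,\QQ)\to H^3(M_t,\partial M_t;\QQ)\cong H_3(M_t,\QQ)\to H_3(X_t,\QQ),
\]
and the last map is zero.

On the other hand, $\Omega$ extends to a family of holomorphic volume forms $\Omega_t$. With $u'=t^ku$, equation \eqref{eq:node} becomes the quadric $xy-z^2+u'^2=-t^{2k}\epsilon(t)$, and $\Omega_t$ is $t^{-k}$ times a unit times its standard residue form. The residue form has constant phase on the real vanishing sphere of the quadric. This sphere lies in $M_t$ and shrinks to $u_0$ as $t\to0$. So $\Omega_t$ has a nonzero period on it, a contradiction.
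\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A splitting exists by Proposition~\ref{pro:split}. The splitting fixed after that proposition was arbitrary, and the two implications are Propositions~\ref{pro:sufficient} and~\ref{pro:necessary}.
\end{proof}

\section{Topology of the smoothing}

Let $\cX$ be the family of Proposition~\ref{pro:sufficient}, and let $t\ne0$ be small. By semicontinuity $H^1(\cO_{X_t})=H^2(\cO_{X_t})=0$, and $\Omega$ extends to $X_t$. So $X_t$ is a projective Calabi--Yau threefold. The three propositions of this section prove Theorem~\ref{thm:invariants}.

\subsection{The Euler number}

\begin{lem}\label{lem:milnor}
Let $M_p\subset X_t$ be the Milnor fibre at $p\in\Sigma$. Then $\eul(M_p)$ is the number of triangles in $D_p$, and $H^2(M_p,\QQ)$ is spanned by the restrictions of the toric divisors of $Y_p$.
\end{lem}
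\begin{proof}
Choose a contracting one-parameter subgroup of the torus of $Y_p$ which gives all the $z_m$ the same weight. Define balls by a homogeneous real analytic function invariant under the compact torus. Deform $h$ linearly to the constants $h_m(p)$. By the estimate in the proof of Proposition~\ref{pro:sufficient}, the fibres stay smooth in a fixed small ball. They also stay transverse to its boundary for small $t$: this is an open condition on the simultaneous resolutions, and it holds at $t=0$. So $M_p$ is isotopic, in the smooth locus of $Y_p$, to the intersection of the ball with
\[
M=\{z_m=z+th_m(p)\}\subset Y_p\times\CC_z.
\]
By homogeneity this intersection is a deformation retract of $M$.

The fibres of $z\colon M\to\CC$ are tori $(\CC^\times)^2$, except where some $z_m$ vanishes. There the fibre is $\{x_1x_2x_3=0\}\subset\CC^3$ if $m$ is a triangle, and $\{x_1x_2=0\}\times\CC^\times$ if $m$ is a segment. This gives the Euler number.

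Let $M^\circ$ be the complement of the toric divisors in $M$. It suffices to show that $H^2(M,\CC)\to H^2(M^\circ,\CC)$ is zero. A class on $M^\circ$ has the form
\[
c\,\omega+\sum_md\log z_m\wedge d\log\chi^{\mu_m},
\]
where $\omega$ is the invariant $2$-form on $(\CC^\times)^2$ and the $\mu_m$ have complex coefficients. Its residue along the divisor of a vertex $v_m$ of $m$ is $c\,\iota_{v_m}\omega+\mu_m$. If the class extends to $M$, these residues vanish. Since $m$ has at least two vertices, we get $c=0$ and $\mu_m=0$.
\end{proof}

\begin{pro}
The Euler number of $X_t$ is as stated in Theorem~\ref{thm:invariants}.
\end{pro}
\begin{proof}
We integrate the Euler numbers of the Milnor fibres over $X$. The intersection of $X$ with the torus orbit of a face $G$ of $P^\circ$ has Euler number $(-1)^{\dim G-1}\Vol(G)$. By reflexivity $\Vol(P^\circ)$ is the sum of the volumes of the facets, so the orbits of dimensions three and four together contribute zero.

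If $\ell(E)=1$, then $C_E^\circ$ contributes $-\Vol(E^\star)$. Let $n=\ell(E)\ge2$. By \eqref{eq:curve}, the Milnor fibre at $u\in C_E^\circ$ is an affine conic bundle which degenerates along the part of $Z_E$ over a small disc. Its Euler number is the number of points of $Z_E$ over $u$. So $C_E^\circ$ contributes the Euler number of its preimage in $Z_E$. By adjunction the log canonical bundle of this open curve is the pullback of $K_{C_E}(\Sigma_E)^n$, so the contribution is $-n^2\Vol(E^\star)$. Lemma~\ref{lem:milnor} gives the contribution of $\Sigma$.
\end{proof}

\subsection{The fundamental group and the second Betti number}

Let $T\subset X$ be a general member of the base point free system $|H|$. It has an $A_{\ell(E)-1}$ singularity at each point of $T\cap C_E$ and is otherwise smooth. It deforms to a smooth ample divisor $T_t\subset X_t$. This is diffeomorphic to the minimal resolution of $T$, with the exceptional curves corresponding to vanishing spheres transverse to the curves $C_E$.

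All nondegenerate hypersurfaces are isotopic as stratified subsets of $X_P$. So the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM} applies to $T^\sm\subset X^\sm\subset X_P^\sm$. With \cite[Chapter~12]{CLS} it gives
\[
\pi_1(T^\sm)\cong\pi_1(X_P^\sm)=N/N_0,\qquad H^2(X^\sm,\QQ)\cong H^2(X_P^\sm,\QQ)=R^\vee,
\]
where $N_0$ is generated by the vertices of $P$.

\begin{pro}
We have $\pi_1(X_t)\cong N/N_1$.
\end{pro}
\begin{proof}
By the Lefschetz theorem $\pi_1(X_t)=\pi_1(T_t)$. By van Kampen's theorem this is the quotient of $\pi_1(T^\sm)$ by the images of the local fundamental groups of the singular points. The set $T\cap C_E$ is nonempty, and at each of its points this image is generated by the lattice points of $E$.
\end{proof}

\begin{pro}
We have $b_2(X_t)=\gamma(P,D)-3$.
\end{pro}
\begin{proof}
A compact deformation retract of $X^\sm$ moves into $X_t$. This gives a restriction map $H^2(X_t,\QQ)\to R^\vee$. By Lemma~\ref{lem:linear}, it suffices to show that this map is injective and that its image consists of the compatible classes.

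Let $\sigma\in H^2(X_t,\QQ)$. Away from the branch points of $Z_E$, the transverse vanishing spheres span a local system on $C_E^\circ$. By Proposition~\ref{pro:sufficient}(ii), it is the sum zero part of the permutation representation on the sheets of $Z_E$. As $Z_E$ is irreducible, this has no invariant linear forms. So $\sigma$ vanishes on all these spheres.

If $\sigma$ restricts to zero in $R^\vee$, then $\sigma|_{T_t}$ is a combination of the exceptional classes and is orthogonal to them. It is therefore zero, and $\sigma=0$ by the Lefschetz theorem. This proves injectivity.

The image contains the compatible classes by Construction~\ref{cons:extend}. Conversely, let $\sigma$ restrict to the class of $\varphi$. By Lemma~\ref{lem:milnor}, $\sigma|_{M_p}$ is the class of a toric $\QQ$-divisor, given by affine functions $\varphi_m$ on the summands $m\in D_p$. Its degrees on the exceptional curves of $\widetilde Y_E$ are, up to sign, the differences of the slopes along $E$ of consecutive $\varphi_m$. They are also the values of $\sigma$ on transverse vanishing spheres, so these slopes agree. Hence the function $v\mapsto\sum\varphi_m(v_m)$ on the vertices of $F_p$ kills $\rho(m)$ for each $m\in D_p$. It has the same class as $\varphi$ in $H^2(U_{F_p}^\sm,\QQ)$, so differs from $\varphi|_{F_p}$ by an affine function. Thus $\varphi$ is compatible.
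\end{proof}

\section{Products, and a mutation}

We first apply our results to the family of examples studied in \cite[\S5]{P}.

\begin{eg}
Let $P=Q_1\times Q_2$ be a product of reflexive polygons, with a split standard decomposition $D$. Its $2$-dimensional faces are rectangles $E_1\times E_2$ and translates of $Q_1$ and $Q_2$. Suppose that every decomposition of $Q_i$ which is used at one point of $\Sigma$ is also used at another. We claim that $(P,D)$ is regular.

By Lemma~\ref{lem:linear} we must show that no form in Lemma~\ref{lem:regular} vanishes on $\ker\rho$. This is clear if the form involves the difference of two summands which are translates. In particular it holds for the conic forms, since every edge lies in a rectangle. If $V$ is the indicator function of the summands of $E_1\times E_2$ parallel to $E_1$ at one point, then $\rho(V)=\pm\partial E_1\otimes\partial E_2$. For cyclic orientations these tensors sum to zero, which deals with the rectangles. Modulo these tensors, $\rho(m)$ for a summand $m$ of $Q_i$ does not depend on the point at which $m$ occurs, which deals with the other faces.

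For instance, let $Q_1$ be the reflexive hexagon and let $Q_2$ be the reflexive pentagon with edge lengths $2,2,1,1,1$. Decompose $j\in\{2,3\}$ of the five hexagonal faces into triangles, and the others into segments. Here $X$ has twelve curves of $A_1$ singularities. Every compatible function is affine, so Theorems~\ref{thm:main} and~\ref{thm:invariants} give simply connected smoothings of $X$ with
\[
b_2=1,\qquad H^3=30,\qquad\eul=(6+2j)-96\in\{-86,-84\}.
\]
These are two of the sets of invariants tabulated in \cite{P}.
\end{eg}

We end with the example promised in the introduction.

\begin{proof}[Proof of Proposition~\ref{pro:counter}]
Let $Q\subset\RR^3$ be the polytope with vertices
\begin{gather*}
w=(0,0,1),\quad a_1=(1,0,0),\quad a_2=(0,1,0),\quad a_3=(-1,0,1),\quad a_4=(0,-1,1),\\
b_2=(-1,1,0),\quad b_4=(-1,-1,1),\quad c=(1,0,-1).
\end{gather*}
It is defined by bounding each of the following forms above by $1$:
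\[
y+z,\ \ z,\ \ x+y+z,\ \ x+z,\ \ -x,\ \ x\pm y,\ \ y-z,\ \ -2y-z,\ \ -3x-2y-4z.
\]
The first two facets are the unit squares $wa_2b_2a_3$ and $wa_4b_4a_3$. The other eight are standard triangles. Define
\begin{align*}
f_+&=\max\{\pm y,\ -x,\ x\pm y,\ y-z,\ -2y-z,\ -3x-2y-4z\},\\
f_-&=-\min\{0,\ z,\ x+z,\ y+z,\ x+y+z,\ x+2z,\ x+2y+2z,\ 2x+y+2z,\ 3x+2y+4z\},
\end{align*}
and $\zeta=x+y+2z$. Their values at the vertices are
\[
\begin{array}{c|cccc}
 & w & a_i & b_i & c\\ \hline
f_+ & 0&1&1&1\\
f_- & 0&0&1&1\\
2-f_+-f_- & 2&1&0&0\\
\zeta & 2&1&0&-1
\end{array}
\]
The domains of linearity of $f_+$ cut the two squares along $wb_2$ and $wb_4$, and those of $f_-$ cut them along $a_2a_3$ and $a_3a_4$. No other facet is cut. Each wall between these domains meets $Q$ in a standard triangle with a vertex at the origin, with one exception: the wall of $f_+$ between $x+y$ and $x-y$ meets $Q$ in the unit square with vertices $0,w,a_1,c$. It follows that
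\begin{align*}
P&=\{(q,s)\in Q\times\RR:f_-(q)-1\le s\le1-f_+(q)\},\\
P'&=\{(q,s)\in Q\times\RR:f_-(q)-1\le s\le1-f_+(q)-\zeta(q)\}
\end{align*}
are lattice polytopes. By the form of their defining inequalities, they are reflexive.

A $2$-dimensional face of either polytope lies in the upper or lower graph, or lies vertically over an edge of $Q$. The faces in the graphs are standard triangles, apart from one unit square in the upper graph, whose dual edge has length two. By the table, the vertical faces of $P$ are standard triangles, unit squares, and four trapezia over the edges $wa_i$. Each trapezium is the sum of a standard triangle and a unit segment. So $P$ has a unique standard decomposition $D$.

The trapezium $F$ over $wa_3$ lies in the facets $y+z=1$ and $z=1$, so $\ell(F^\star)=1$. It is the only non-triangular $2$-dimensional face containing the vertex $(a_3,-1)$. Let $\varphi$ be the indicator function of this vertex, and let $D(F)=\{m,m'\}$. Then
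\[
\langle\varphi,\rho(V)\rangle=\pm\big(V(m)-V(m')\big).
\]
This vanishes for all consistent $V$, so $(P,D)$ is not regular.

The vertical faces of $P'$ are all standard triangles. So a nondegenerate hypersurface $X'\subset X_{P'}$ has two nodes, on the same torus orbit, and no other singularities. The slope function with values $(1,-1)$ at one node, $(-1,1)$ at the other, and zero elsewhere is consistent. By Theorem~\ref{thm:main}, $X'$ is smoothable. Its deformations are unobstructed \cite{K92,T92}. Hence, after embedding by a high multiple of the polarisation, $X'$ lies on a unique component of the Hilbert scheme, and the general member of that component is smooth.

Finally, the Laurent polynomial
\[
\tau+\tau^{-1}+\sum_{q\text{ a vertex of }Q}\chi^q\,\tau^{f_-(q)-1}(1+\tau)^{2-f_+(q)-f_-(q)}
\]
has Newton polytope $P$. The mutation $\chi^q\mapsto\chi^q(1+\tau)^{-\zeta(q)}$ takes it to a Laurent polynomial with Newton polytope $P'$. By Ilten's theorem \cite[Theorem~1.3]{I12}, $X_P$ and $X_{P'}$ are then the fibres over $0$ and $\infty$ of a flat projective family over $\PP^1$. Over a Zariski open set containing both points, the fibres are Gorenstein Fano varieties on which $-K$ has no higher cohomology. Their anti-canonical divisors form a flat family with irreducible base, which contains both $X'$ and every nondegenerate $X\subset X_P$. So $X$ lies on the same component of the Hilbert scheme as $X'$, and is smoothable.
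\end{proof}

\end{document}
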